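# The braid group of a nine dimensional ball quotient

Claude

*Autonomous unpublished manuscript*

## Introduction

A discrete group generated by complex reflections of a ball has a braid group: the orbifold fundamental group of the quotient after the mirrors have been removed. A well-known example belongs to the Lorentzian Leech lattice over the Eisenstein numbers and has dimension 13. Allcock [Al] conjectured that its braid group, modulo the squares of the meridians, is the bimonster. Allcock and Basak found generators [AB1] and showed that this quotient is the bimonster or has order two [AB2]. A proof of the conjecture is given in the recent preprint [MP].

Basak [Ba] discovered a Gaussian companion of this example. It has dimension 9, and the Barnes–Wall lattice takes the place of the Leech lattice. He proved that its reflection group has finite index in the full unitary group and is generated by 13 reflections of order four. These satisfy the braid relations of the star $X_{3333}$, which has a centre $a$ and four arms $a-b_j-c_j-d_j$. To our knowledge no presentation was known, either of this arithmetic group or of its braid group, and neither was a counterpart of the bimonster.

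In this paper we determine both presentations. Two arms and the centre form a chain $\sigma_1,\dots,\sigma_7$. Let $\Delta$ be its fundamental braid, and put $h=\sigma_1\cdots\sigma_7\sigma_7\cdots\sigma_1$. The braid group is the Artin group of the star, extended by the permutations of the arms, modulo
$$[h,\sigma_i]=1\quad(1\le i\le 7),\qquad (12)=\Delta h^{-2},\qquad h=(c_3d_3)^3(c_4d_4)^3 .$$
The further relation $a^4=1$ gives the projective unitary group. We obtain the same result for the seven dimensional sub-ball which occurs in [HR].

The quotient by the squares of the meridians maps onto the orthogonal group $\mathrm O^+_{10}(2)$ by reduction modulo $1+i$. We show that it is larger than this group. It maps onto a non-split extension $2^{32}\cdot \mathrm O^+_{10}(2)$, which is built from two copies of the automorphism group of the vertex operator algebra $V^+_{BW_{16}}$ and an involution that interchanges them. This is the counterpart of the surjection onto the bimonster. We do not prove that this surjection is injective.

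The proof starts with an orthogonal Borcherds product, which we restrict to the ball and of which we extract a root, as in [AF] and [FS, §5]. Its quasi-pullbacks [BKPS] show that certain divisors on the intersections of mirrors are ample. A Lefschetz theorem then reduces the problem to the moduli space of eight points on a line. No computer calculation is needed.

## 1. Gaussian lattices

Let $\mathcal G=\mathbb Z[i]$ and $p=1+i$. For a Hermitian $\mathcal G$-lattice $M$ we put
$$M^\#=\{x\in M\otimes\mathbb Q;\ \langle x,M\rangle\subset p\mathcal G\}.$$
The lattice is *$p$-modular* if $M^\#=M$. Then all norms $\langle x,x\rangle$ are even, and every $p$-modular sublattice is an orthogonal summand. A *root* is a vector of norm 2.

We use the $p$-modular lattices
$$H=\begin{pmatrix}0&\bar p\\ p&0\end{pmatrix},\qquad D=\begin{pmatrix}2&\bar p\\ p&2\end{pmatrix},\qquad L_k=H\oplus D^k\quad(0\le k\le4).$$
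Up to units, $D$ has six roots, and they form three orthogonal pairs. For each such pair $r,r'$ we have $(r+r')/p\in D$. The lattice $L_4$ is the unique $p$-modular lattice of signature $(9,1)$. It is also the sum of $H$ and the Barnes–Wall lattice [Ba].

**1.1 Lemma.** *Let $K$ be a positive definite sublattice of a $p$-modular lattice. Two roots of $K$ that are neither proportional nor orthogonal span a copy of $D$. If $K$ contains a copy of $D$, then every root of $K$ lies in it or is orthogonal to it.*

*Proof.* The inner product of two such roots is a non-zero element of $p\mathcal G$ of absolute value less than 2. This gives the first statement. For the second, decompose the root with respect to $D\oplus D^\perp$. Both components lie in $K$ and have even norm, so one of them is zero. □

We call a binary code $C$ of length $m$ *admissible* if $C\subset C^\perp$ and $C$ has no word of weight 2. The Griesmer bound gives
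$$\dim C\ge 1,\ 2,\ 3,\ 4\quad\Longrightarrow\quad m\ge 4,\ 6,\ 7,\ 8\quad\text{respectively.}\tag{1}$$
Let $K_C$ be the lattice generated by orthogonal roots $r_1,\dots,r_m$ and the vectors $\sum_{j\in w}r_j/p$ for $w\in C$. Its only roots are the unit multiples of the $r_j$. We have $K_C^\#/K_C=C^\perp/C$, and the inner product modulo $p$ corresponds to the dot product.

Conversely, consider a primitive positive definite sublattice of a $p$-modular lattice which is rationally spanned by roots and contains no copy of $D$. By Lemma 1.1 it is of the form $K_C$.

## 2. Ball quotients and braid groups

Let $\tilde{\mathcal B}_k\subset L_k\otimes\mathbb C$ be the cone of vectors of negative norm. Its image $\mathcal B_k$ in the projective space is a ball of dimension $2k+1$. We write $\Gamma_k=\mathrm U(L_k)$.

A *mirror* is the orthogonal complement of a root. A *flat* is a non-empty intersection of mirrors; the ball itself counts as a flat. For a flat $F$ we denote by $F^\circ$ the complement of its proper subflats. A *cusp* is the line spanned by a primitive isotropic vector $\rho$. A sufficiently small horoball at $\rho$ meets only the mirrors of the roots in $\rho^\perp$.

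The braid groups are
$$G_k=\pi_1^{\rm orb}(\mathcal B_k^\circ/\mathrm P\Gamma_k),\qquad \tilde G_k=\pi_1^{\rm orb}(\tilde{\mathcal B}_k^\circ/\Gamma_k).$$
The kernel of $\tilde G_k\to G_k$ is generated by the central element $z$ which belongs to the path $e^{-it}x$, $0\le t\le\pi/2$. A *meridian* is an element given by a positive quarter turn around a general point of a mirror. It maps to a reflection of order four.

The group $\mathrm U(D)$ is the Shephard–Todd group number 8. Its braid group is $\mathrm{Br}_3=\langle c,d\mid cdc=dcd\rangle$, where $c$ and $d$ are meridians, and the path $e^{it}x$, $0\le t\le \pi/2$, represents $(cd)^3$ [Bn].

By Lemma 1.1, a mirror that meets the flat $\mathcal B_{k-j}\subset\mathcal B_k$ comes from $L_{k-j}$ or from one of the last $j$ summands $D$. So the arrangement is a product near this flat, and we obtain a homomorphism
$$\tilde G_{k-j}\times(\mathrm{Br}_3\wr S_j)\longrightarrow\tilde G_k.\tag{2}$$
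We use base points $(x,\varepsilon v,\dots,\varepsilon v)$, where $x\in\tilde{\mathcal B}_0^\circ$, the vector $v\in D\otimes\mathbb C$ lies on no mirror, and $\varepsilon>0$ is small. Then the maps (2) are compatible with composition.

## 3. Borcherds products

A modular form of weight $w$ on a ball is a holomorphic function $f$ on the cone, with $f(tx)=t^{-w}f(x)$, that is invariant under an arithmetic subgroup. In dimension at least two it is automatically regular at the cusps. If $w>0$, its zeros form a non-empty ample divisor on the Baily–Borel compactification.

**3.1 Proposition.** *There is a modular form $\Psi$ of weight 2 on $\mathcal B_4$ whose divisor is the sum of all mirrors, each with multiplicity one. It transforms under $\Gamma_4$ by a character of finite order.*

*Proof.* With the form $\mathrm{Re}\langle x,y\rangle$, the lattice $L_4$ is the even lattice $I\!I_{18,2}(2_{I\!I}^{+10})$. Its dual is $p^{-1}L_4$. The lift of $\eta(\tau)^{-8}\eta(2\tau)^{-8}$ is a Borcherds product of weight 8 for its orthogonal group ([Bo, Theorem 13.3], [Sc]). The zeros of this product are simple. They are the hyperplanes orthogonal to the vectors of norm 2 in the lattice and to the vectors of norm 1 in the dual.

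We restrict the product to the ball. The mirror of a root $r$ is cut out by the four hyperplanes which belong to $r$, $ir$, $r/p$ and $ir/p$. So all zeros have multiplicity four, and there is a holomorphic fourth root. □

Let $F$ be a flat of $\mathcal B_4$ that lies on exactly $\nu$ mirrors. We divide $\Psi$ by their linear equations and restrict to $F$. This gives the *quasi-pullback* $\Psi_F$. It has weight $2+\nu$, and its zero set is $F-F^\circ$. The construction applies in particular to the flats of each $\mathcal B_k$.

**3.2 Lemma.** *Let $\Phi$ be a modular form on a flat of dimension $n\ge2$ whose zero set $E$ is a union of flats. Let $\rho$ be a cusp in the closure of $E$. Then the components of $E$ through $\rho$ define an ample divisor on the abelian variety of dimension $n-1$ attached to $\rho$.*

*Proof.* A small horoball has coordinates $(\tau,w)$ with $w\in\mathbb C^{n-1}$. In it, $E$ is the inverse image of a union of affine hyperplanes in $\mathbb C^{n-1}$. Let $\vartheta_m(w)$ be the first non-zero Fourier–Jacobi coefficient of $\Phi$. It is a section of the $m$-th power of an ample line bundle. Letting $\mathrm{Im}\,\tau\to\infty$, we see from the theorem of Hurwitz that it vanishes exactly on these hyperplanes. In particular it is not constant, so $m>0$. □

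**3.3 Lemma.** *A positive definite $p$-modular lattice of rank at most 6 is a power of $D$. The complement of a copy of $D^j$ in $L_k$ is isomorphic to $L_{k-j}$.*

*Proof.* The determinant shows that the rank of such a definite lattice $\Lambda$ is even, say $2l$. Then $H\oplus\Lambda\oplus D^{4-l}\cong L_4$. Lemma 3.2, applied to $\Psi$ and a cusp of $H$, shows that $\Lambda$ is rationally spanned by roots. So $\Lambda=D^b\oplus K_C$, where $C$ is self-dual. By (1), the length of $C$ is zero.

For the second statement we may assume $j\ge1$. The complement is $p$-modular and isotropic; in rank two this holds because its determinant is $-|p|^2$. A primitive isotropic vector lies in a summand $H$. Now apply the first statement. □

## 4. Two special cases

We use the following classical result ([DM], [MY], and [Ko] for the full unitary group).

*The Baily–Borel compactification of $\mathcal B_2/\mathrm P\Gamma_2$ is the space of semistable configurations of eight unordered points on $\mathbb P^1$. Mirrors correspond to double points, the flats $D^\perp$ to triple points, and the cusp to two fourfold points.*

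Thus $G_2$ is the mapping class group of the sphere with eight marked points, and its meridians are the half twists. Placing a triple point at infinity identifies $\mathcal B_1^\circ/\mathrm P\Gamma_1$ with the space of five distinct points on the affine line, modulo affine maps. So $G_1$ is $\mathrm{Br}_5$ modulo its centre.

The change of the argument of $\Psi_{\mathcal B_k}$ along a path, divided by $\pi/2$, defines a homomorphism $\ell:\tilde G_k\to\mathbb Q$. Meridians have $\ell=1$, and $\ell(z)=26-6k\neq 0$. Hence an element of $\tilde G_k$ is determined by its image in $G_k$ together with its value under $\ell$.

As base configuration for $k=1$ we take real points $x_1<\dots<x_5$. The last three are very close together, and $x_2$ is close to them. Let $a,b,c,d\in\tilde G_1$ be the meridians over the four standard half twists. Then:

- they satisfy the braid relations;
- $a$ comes from $\tilde G_0$;
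- $c$ and $d$ come from the factor $\mathrm{Br}_3$ in (2);
- $b$, $c$ and $d$ are represented by paths in a small horoball at a cusp $\rho\in H$.

The element $(abcd)^5$ is trivial in $G_1$ and has $\ell=20$. So it equals $z$, and $a,b,c,d$ generate $\tilde G_1$.

Using (2) and conjugating by $S_k$, we get meridians $a$ and $b_j,c_j,d_j$ $(1\le j\le k)$ in $\tilde G_k$. For $k\ge 2$ we put
$$(\sigma_1,\dots,\sigma_7)=(d_1,c_1,b_1,a,b_2,c_2,d_2),$$
$$h=\sigma_1\cdots\sigma_7\sigma_7\cdots\sigma_1,\qquad \Delta=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_7\cdots\sigma_1).$$

**4.1 Definition.** *Let $k\ge2$, and let $X_k$ be the star with the $k$ arms $a-b_j-c_j-d_j$. The group $S_k$ acts on its Artin group by permuting the arms. We denote by $P_k$ the quotient of $\mathrm{Art}(X_k)\rtimes S_k$ by the relations*
$$[h,\sigma_i]=1\quad(1\le i\le7),\qquad (12)=\Delta h^{-2}.$$

**4.2 Proposition.** *The elements above define an isomorphism $P_2\to\tilde G_2$.*

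*Proof.* We first show that the two arms commute. Every root in $\rho^\perp$ projects into one summand of $\rho^\perp/\rho=D\oplus D$. So the complement of the mirrors in the horoball is homotopy equivalent to a product of two affine arrangement complements. Each arm moves only its own factor, and the roots of different arms are orthogonal. Hence the arms commute, and the $\sigma_i$ satisfy the relations of $\mathrm{Br}_8$.

Their images in $G_2$ are distinct half twists, since their mirrors are distinct. Distinct half twists that commute have disjoint arcs. If they satisfy the braid relation, their arcs meet in one end point only. (These facts follow from the corresponding ones for Dehn twists [FM, Chapter 3] on the hyperelliptic double cover.) So the seven arcs form a chain, and the $\sigma_i$ are standard generators:
$$G_2=\mathrm{Br}_8/\langle\!\langle h,\Delta^2\rangle\!\rangle.$$

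Since $\ell(h)=14=\ell(z)$, we have $h=z$. Both $(12)$ and $\Delta$ conjugate $\sigma_i$ to $\sigma_{8-i}$, and $G_2$ has trivial centre. So they agree in $G_2$. Their values under $\ell$ are 0 and 28, which gives $(12)=\Delta h^{-2}$.

We thus have a homomorphism $P_2\to\tilde G_2$. It maps the central subgroup $\langle h\rangle$ isomorphically to $\langle z\rangle$, and it induces an isomorphism of the quotients. □

Any two arms of $X_k$ can be moved to the first two by a permutation. Hence we also have homomorphisms $P_k\to\tilde G_k$ for $k=3,4$.

## 5. The braid group and its quotient by squares

We can now state the main results.

**5.1 Theorem.** *Let $k=3$ or $k=4$. The homomorphism $P_k\to\tilde G_k$ is an isomorphism, and all meridians are conjugate. The braid group $G_k$ is the quotient of $P_k$ by the relation*
$$h=\prod_{j=3}^k(c_jd_j)^3.$$

The relation $(12)=\Delta h^{-2}$ shows that the permutations are redundant as generators. The ball is simply connected, so $\mathrm P\Gamma_k$ is obtained from $G_k$ by killing the fourth powers of the meridians. This gives the following.

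**5.2 Corollary.** *The group $G_k$ is generated by the $3k+1$ meridians of the star, and $\Gamma_k$ is generated by the corresponding reflections. Adding the relation $a^4=1$ to the presentation of $G_k$ gives a presentation of $\mathrm P\Gamma_k$. The quotient of $G_k$ by the squares of the meridians is*
$$Q_k=\bigl(W(X_k)\rtimes S_k\bigr)\big/\bigl((12)=w_0\bigr).$$
*Here $W(X_k)$ is the Coxeter group of the star, and $w_0$ is the longest element of $\langle\sigma_1,\dots,\sigma_7\rangle=S_8$.*

The space $V=L_4/pL_4$ carries the quadratic form $\langle x,x\rangle/2$ modulo 2. The image of $H$ is a hyperbolic plane, and the images of the four summands $D$ are anisotropic planes. So $\mathrm O=\mathrm O(V)$ is the orthogonal group $\mathrm O_{10}^+(2)$. We denote its simple subgroup of index two by $\Omega$.

Let $\Lambda=BW_{16}$, and let $A$ be the automorphism group of the vertex operator algebra $V_\Lambda^+$. By Shimakura [Sh], the group $A$ has shape $2^{16}.\Omega$. It has a subgroup $A'$ of index 527, lying over the stabilizer of a singular vector, which is an extension of $\mathrm O(\Lambda)/\pm1=2^8.\Omega_8^+(2)$ by $\mathrm{Hom}(\Lambda,\mathbb Z/2)$.

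The normal subgroup $2^{16}$ of $A$ is a half-spin module. Indeed, the abelian chief factors of $A'$ all have order $2^8$, and this excludes the trivial and the natural module.

The group $\mathrm O$ embeds in $\Omega\wr S_2$ in the usual way. Let $\hat A$ be its inverse image in $A\wr S_2$. Then we have an exact sequence
$$1\to\Sigma\to\hat A\to \mathrm O\to1,$$
where $\Sigma=2^{32}$ is the sum of the two half-spin modules.

**5.3 Theorem.** *Reduction modulo $p$ lifts to a surjective homomorphism $Q_4\to\hat A$. In particular, the principal congruence subgroup of level $p$ in $\mathrm P\Gamma_4$, modulo the subgroup generated by the reflections of order two, maps onto $(\mathbb Z/2)^{32}$.*

The remaining sections contain the proofs.

## 6. The proof of the main result, divisors

From now on $k=3$ or $4$. Let $Z\subset\mathcal B_k$ be the union of the flats $D^\perp$, where $D$ runs through all copies of $D$ in $L_k$.

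Let $F\not\subset Z$ be a flat of dimension $n$. It is the ball of $M=K_C^\perp$, where $K_C$ is primitive and $C$ is admissible of length $2k+1-n$. Since $L_k$ is $p$-modular, it defines an isometry
$$M^\#/M\cong C^\perp/C.$$
This space has dimension at most $n+1$. We write its dimension as $n+1-2e$ and call
$$e=n-k+\dim C\ge 0$$
the *defect* of $F$. From (1) we get
$$e\le1\qquad\text{for } 2\le n\le4.\tag{3}$$

We call a root $r\in M$ *split* if $r/p\in M^\#$. In this case the class $\mu$ of $r/p$ in $M^\#/M$ is *odd*, meaning $\mu\cdot\mu=1$. We consider the following divisors on $F$.

- $\mathcal N$ is the sum of the mirrors of the non-split roots of $M$.
- $\mathcal D_\mu$ is the sum of the mirrors of the split roots of class $\mu$.
- $\mathcal R=\mathcal N+\sum_\mu\mathcal D_\mu$.
- $\mathcal Z$ is the sum of the $\mathcal D_\mu$ for which $\mu$ is represented by a word of weight one in $C^\perp$.

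If $e=0$, then $M=pM^\#$, and therefore $\mathcal N=0$.

**6.1 Lemma.** *Let $n\ge2$.*

a) *The subflats of codimension one in $F$ are the components of $\mathcal R$. Those contained in $Z$ are the components of $\mathcal Z$. The divisor of $\Psi_F$ is $\mathcal R+4\mathcal Z$.*

b) *The components of $\mathcal N$ have defect $e-1$. The remaining components of $\mathcal R-\mathcal Z$ have defect $e$.*

c) *The set $F\cap Z$ lies in the support of $\mathcal N+\mathcal Z$. Every cusp of $F$ in the closure of $Z$ is in the closure of $F\cap Z$.*

*Proof.* a) Suppose the mirror of a root $t$ cuts $F$ in a divisor. If $t\notin M$, then $t$ and some $r_j$ span a copy of $D$. This copy is orthogonal to the other $r_i$, by Lemma 1.1 and because $K_C$ contains no copy of $D$. Its root $r$ orthogonal to $r_j$ lies in $M$ and defines the same divisor. Moreover $(r_j+r)/p\in L_k$, so the divisor belongs to $\mathcal Z$. Conversely, if $(r_j+r)/p\in L_k$, then this vector and $r_j$ span a copy of $D$. A component of $\mathcal Z$ lies on five more mirrors than $F$, and every other component of $\mathcal R$ lies on one more.

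b) Adjoining $r$ to $r_1,\dots,r_m$ raises the dimension of the code by one if $r$ is split, and leaves it unchanged otherwise.

c) If $D^\perp$ meets $F$, then either $D$ contains some $r_j$, or $D\subset M$. In the first case the intersection is a component of $\mathcal Z$. In the second case it lies in $\mathcal N$, since the roots of $D$ are not split.

Let $\rho$ be a cusp of $F$ in the closure of $Z$. Then $\rho^\perp/\rho\cong D^k$ by Lemma 3.3. There are fewer than $2k$ roots $r_j$, so some summand contains the image of at most one of them. Lift this summand to a copy of $D$ in $\rho^\perp$, containing that root if there is one. Then $K_C+D$ is positive definite, and $F\cap D^\perp$ is a flat with cusp $\rho$. □

We write $\mathcal E\sim w$ if a positive multiple $\nu\mathcal E$ is the divisor of a meromorphic modular form of weight $\nu w$.

To obtain more relations we glue $M$ to other lattices. Let $C'$ be an admissible code of length $m'$, and let $b\ge0$ satisfy $m'+2b=9-n$. An isometry $C'^\perp/C'\cong M^\#/M$ glues $M\oplus K_{C'}\oplus D^b$ to a $p$-modular lattice of signature $(9,1)$, which is again $L_4$. The quasi-pullback for this embedding gives
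$$\mathcal R+4\mathcal Z'\sim 2+m'+6b,\tag{4}$$
where $\mathcal Z'$ is formed with $C'$ in place of $C$.

**6.2 Proposition.** *Let $(n,e)$ be one of $(2,0)$, $(3,0)$, $(3,1)$, $(4,1)$. Then the support of $\mathcal N+\mathcal Z$ is the zero set of a modular form of positive weight on $F$.*

*Proof.* We use the codes $d_4=\langle1111\rangle$ and $d_6=\langle111100,001111\rangle$, and the zero code $0_m$ of length $m$. If $M^\#/M$ has an odd class, it has an orthonormal basis $\mu_i$. We then put $\chi=\sum\mu_i$, $\mathcal D_i=\mathcal D_{\mu_i}$ and $\mathcal X=\sum\mathcal D_i$. Under every isometry with $C'^\perp/C'$, the class $\chi$ corresponds to the all-one word.

*Case $(2,0)$.* The space has dimension 3. Apply (4) to $d_6\oplus0_1$ and to $0_3$, permuting the basis. We get
$$\mathcal R+4\mathcal D_i\sim9\quad(i=1,2,3),\qquad \mathcal R+4\mathcal X\sim17.$$
Hence $\mathcal R\sim5$. The weight of $\Psi_F$ is 9 or 13, so $\mathcal Z\sim1$ or $\mathcal Z\sim2$.

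*Case $(3,0)$.* The space has dimension 4. It has an odd class, because $\mathcal N=0$ and $\Psi_F$ has zeros. Its eight odd classes form the two orthonormal bases $\{\mu_i\}$ and $\{\mu_i+\chi\}$. Apply (4) to $0_4$ with each of these bases and add. This gives $6\mathcal R\sim24$. The weight of $\Psi_F$ is 8 or 12, so again $\mathcal Z\sim1$ or $\mathcal Z\sim2$.

*Case $(3,1)$.* If $k=3$, then $C=d_4$. There is no odd class, and the divisor of $\Psi_F$ is $\mathcal N$. If $k=4$, then $C=d_6$ and $\mathcal Z=0$. The odd classes are $\mu_1$ and $\mu_2$. The codes $d_6$ and $0_2$ give
$$\mathcal N+\mathcal X\sim8,\qquad\mathcal N+5\mathcal X\sim16.$$
Hence $\mathcal N\sim6$.

*Case $(4,1)$.* The space has dimension 3, and its odd classes are $\mu_1,\mu_2,\mu_3,\chi$. For $k=3$ we have $C=0_3$ and $\mathcal Z=\mathcal X$. For $k=4$ we have $C=d_4\oplus0_1$ and $\mathcal Z=\mathcal D_\chi$. In either case both codes can be used in (4):
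$$\mathcal N+5\mathcal X+\mathcal D_\chi\sim11,\qquad \mathcal N+\mathcal X+5\mathcal D_\chi\sim7.$$
So $\mathcal X-\mathcal D_\chi\sim1$. It follows that $\mathcal N+6\mathcal X\sim12$ and $\mathcal N+6\mathcal D_\chi\sim6$. □

## 7. The proof of the main result, connectedness

A map is *$q$-connected* if it is bijective on $\pi_i$ for $i<q$ and surjective on $\pi_q$. We need two general results.

**Lefschetz theorem** [GM, II.1.2]. *Let $X\subset\mathbb P^N$ be a smooth connected quasi-projective variety of dimension $n$. The inclusion into $X$ of its intersection with a sufficiently small $\delta$-neighbourhood of any hyperplane is $(n-1)$-connected.*

**Gluing lemma.** *Let $V_i\subset U_i$ be open subsets of a space. Suppose that $\bigcap_{i\in I}V_i\to\bigcap_{i\in I}U_i$ is $(q+1-|I|)$-connected for all non-empty $I$ with $|I|\le q+1$. Then $\bigcup V_i\to\bigcup U_i$ is $q$-connected.*

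For two sets the gluing lemma is [tD, Theorem 6.7.9]. The general case follows by induction and compactness.

Call a cusp *special* if it lies in the closure of $Z$. We add the special cusps to $\mathcal B_k$ and remove small open horoballs at the other cusps. For a union $E$ of flats, we denote by $E^+$ the corresponding closed subset of this new space.

Choose a $\Gamma_k$-invariant triangulation in which all $F^+$ are subcomplexes. For a subcomplex $Y$, let $T(Y)$ be its open regular neighbourhood with all mirrors and cusps removed. The operation $T$ commutes with unions and intersections, and $T(\mathcal B_k^+)$ is homotopy equivalent to $\mathcal B_k^\circ$.

**7.1 Lemma.** *Let $F\not\subset Z$ be a flat of dimension $n\ge2$. Let $E\supset F\cap Z$ be a union of proper subflats which is the zero set of a modular form of positive weight on $F$. Then $T(E^+)\to T(F^+)$ is $(n-2)$-connected. If $E\subset Z$, it is $(n-1)$-connected.*

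*Proof.* Take the quotient of $F$ by a neat arithmetic group. A power of the modular form defines a hyperplane section of its Baily–Borel compactification. Let $U\subset F^\circ$ be the part of $F^\circ$ that lies in a regular neighbourhood of $E$ or in a small horoball at a cusp of $E$. By the Lefschetz theorem, $U\to F^\circ$ is $(n-1)$-connected.

Consider a cusp of $E$ that is not special. We apply the Lefschetz theorem to the complement of the mirrors in the abelian variety of Lemma 3.2. It shows that, inside $F^\circ$, the horoball is $(n-2)$-connected relative to its part near $E$. So $F^\circ$ is $(n-2)$-connected relative to its part near $E^+$. If $E\subset Z$, there are no such cusps, and the connectivity remains $n-1$.

By Lemma 6.1 c), the set $E^+$ contains $F^+\cap Z^+$. Away from $E^+$, every mirror that meets $F$ either contains $F$ or is orthogonal to it, and those containing $F$ are mutually orthogonal. There $T(F^+)$ is, up to homotopy, the product of $F^\circ$ with a torus. The part of $F^\circ$ near $E^+$ is a collar. So $T(F^+)$ arises from $T(E^+)$ by attaching the product of a torus with the pair just considered. This preserves the connectivity. □

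We call a flat $F$ *$q$-good* if $T(F^+\cap Z^+)\to T(F^+)$ is $q$-connected. Thus $F$ is 0-good if and only if $F^+$ meets $Z^+$. Flats contained in $Z$ are $q$-good for all $q$.

An intersection of $j$ components of $E^+$ either comes from a flat of codimension at most $j$ in $F$, or consists of special cusps only. So Lemma 7.1 and the gluing lemma give the following criterion.

$(*)$ *Let $F$ and $E$ be as in Lemma 7.1, and let $q\le n-2$. Suppose that, for $1\le j\le q+1$, every flat in $E$ of codimension $j$ in $F$ is $(q+1-j)$-good. Then $F$ is $q$-good.*

**7.2 Proposition.** *Flats of dimension 2 are 0-good, flats of dimension 3 are 1-good, and flats of dimension at least 4 are 2-good.*

*Proof.* We only have to consider flats that are not contained in $Z$.

1) Let $e=0$ and $n=2$ or $3$. By Proposition 6.2 and Lemma 7.1, applied to the support of $\mathcal Z$, the flat is $(n-1)$-good. If $n=2$, a one dimensional subflat gives a complete curve in the compactified quotient. This curve meets the ample divisor defined by $\mathcal Z$, so the subflat is 0-good.

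By Lemma 6.1 b), the subflats of a flat of defect zero lie in $Z$ or have defect zero. Hence, inside a flat of defect zero and dimension 2 or 3, every flat of dimension $n'\ge1$ is $(n'-1)$-good.

2) Let $n=4$. If $e=0$, we take for $E$ the zero set of $\Psi_F$. Otherwise $e=1$ by (3), and we take the support of $\mathcal N+\mathcal Z$. In both cases each component of $E$ lies in $Z$ or has defect zero. By 1) and $(*)$, the flat $F$ is 2-good.

3) Let $n=3$ and $e=1$. The same argument, with $E$ the support of $\mathcal N+\mathcal Z$, shows that $F$ is 1-good.

4) Let $n=2$ and $e=1$. Then $F$ lies in a flat as in 3). The modular form used there has zeros on $F$. So $F$ contains a one dimensional flat of $E$, which is 0-good by 1). Hence $F$ is 0-good.

5) For $n\ge5$ we use induction and $(*)$, with $E$ the zero set of $\Psi_F$. □

Let $T(Z)$ denote a regular neighbourhood of $Z$ in the ball itself, with the mirrors removed.

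**7.3 Corollary.** *The inclusion $T(Z)\to\mathcal B_k^\circ$ is 2-connected.*

*Proof.* The ball itself is 2-good. It remains to compare $T(Z)$ with $T(Z^+)$, which arises by adding horoballs at the special cusps.

The complement of the mirrors in such a horoball is homotopy equivalent to a product $Y_1\times\dots\times Y_k$ of connected affine arrangement complements. There is one factor for each summand of $\rho^\perp/\rho=D^k$. A component of $Z$ is obtained by fixing one of the $k$ coordinates. So $T(Z)$ corresponds to the set of points for which, for at least one $j$, the $j$-th coordinate lies in a certain non-empty open subset $Y_j'\subset Y_j$.

Each pair $(Y_j,Y'_j)$ has a CW model without relative cells of dimension zero. Hence the product pair has a model whose relative cells all have dimension at least $k\ge3$. □

## 8. The proof of the main result, amalgams

The set $T(Z)$ is covered by the neighbourhoods of the flats $D^\perp$. Several of these meet if and only if the corresponding copies of $D$ are mutually orthogonal. By Lemma 3.3, the group $\Gamma_k$ is transitive on the ordered $j$-tuples of such copies. So the barycentric subdivision of the nerve has a single simplex as strict fundamental domain.

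We pass to the cone. The orbifold fundamental groups attached to the vertices and to the edges of this simplex are
$$J_j=\tilde G_{k-j}\times(\mathrm{Br}_3\wr S_j)\qquad(1\le j\le k),$$
$$J_{ij}=\tilde G_{k-j}\times(\mathrm{Br}_3\wr S_{j-i})\times(\mathrm{Br}_3\wr S_i)\qquad(i<j).$$
The map $J_{ij}\to J_j$ is the inclusion, and the map $J_{ij}\to J_i$ comes from (2). Corollary 7.3 and the theorem of van Kampen give the following.

**8.1 Proposition.** *The group $\tilde G_k$ is the amalgam of the groups $J_j$ along the maps from the $J_{ij}$.*

*Proof of Theorem 5.1.* We use induction on $k$, starting from Proposition 4.2. For $l<k$ we then have compatible homomorphisms $\tilde G_l\to P_k$. For $l\ge1$ the image is generated by $a$ and the first $l$ arms. So it commutes with the group $\mathrm{Br}_3\wr S_{k-l}$ that belongs to the remaining arms.

This is also true for $l=0$. Indeed, the image of $\tilde G_0$ commutes with $(12)$, as is seen in $P_2=\tilde G_2$, and it is contained in the image of $\tilde G_1$.

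We obtain homomorphisms $J_j\to P_k$ that agree on the $J_{ij}$. The resulting map $\tilde G_k\to P_k$ is inverse to $P_k\to\tilde G_k$ on generators.

The path defining $z$ rotates $L_2$ and the other summands $D$ simultaneously. Therefore
$$z=h\prod_{j=3}^k(c_jd_j)^{-3},$$
which gives the presentation of $G_k$.

Finally, every mirror meets $Z$, by Proposition 7.2 and Lemma 6.1 c). So every root is equivalent to a root of $L_{k-1}$, and hence to a root of $L_2$. The meridians of $\tilde G_2$ are all conjugate. □

*Proof of Theorem 5.3.* The proof has three steps.

*Construction of the lift.* Reduction modulo $p$ gives a homomorphism $\tilde G_4\to\mathrm O$ which sends the meridians to transvections. Let $\theta_j$ be the image of $c_jd_j$. It has order three.

The module $\Sigma$ is the irreducible module of the Clifford algebra of $V$. On it, $\theta_j$ acts as a product $uv$ of two vectors with $u^2=v^2=1$ and $uv+vu=1$. Hence $\theta_j^2+\theta_j+1=0$, and $\theta_j$ fixes no non-zero vector of $\Sigma$.

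Let $\Theta_j$ be the group generated by the last $j$ of the elements $\theta_1,\dots,\theta_4$. By the Schur–Zassenhaus theorem, $\Theta_4$ lifts to $\hat A$. We fix such a lift and denote the image of $\Theta_j$ by $\hat\Theta_j$.

The normalizer of $\hat\Theta_j$ in $\hat A$ maps onto the normalizer of $\Theta_j$ in $\mathrm O$, because all lifts of $\Theta_j$ are conjugate under $\Sigma$. The kernel consists of the vectors of $\Sigma$ fixed by $\Theta_j$, so it is trivial. Let $s_j$ be the inverse isomorphism.

Let $i<j$, and suppose that $g$ normalizes both $\Theta_i$ and $\Theta_j$. Then $s_j(g)$ normalizes $\hat\Theta_i$, so $s_j(g)=s_i(g)$. The image of $J_j$ in $\mathrm O$ normalizes $\Theta_j$. By Proposition 8.1, the maps $s_j$ therefore define a lift $\tilde G_4\to\hat A$.

The elements $z$ and $d_4^2$ lie in $J_1$ and are trivial in $\mathrm O$. So the lift factors through $Q_4$.

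*The map to $\mathrm O$ is surjective.* Let $\rho,\rho'$ be the given basis of $H$. The Heisenberg translations at $\rho$ reduce to the whole unipotent radical of the stabilizer of $\rho$ modulo $p$. The transvection in the root $\rho+\rho'$ interchanges $\rho$ and $\rho'$ modulo $p$. Two opposite unipotent radicals generate $\Omega$, and a transvection does not lie in $\Omega$.

*The extension does not split.* The $\mathrm O$-module $\Sigma$ is irreducible. If our lift were not surjective, then $\hat A$ would split over $\Sigma$, and so $A$ would split over $2^{16}$. Then $A'$ would contain a subgroup $\Omega_8^+(2)$, and so would $\mathrm O(\Lambda)/\pm1$.

This is impossible, as is well known (compare [Gr]). We give the argument. The inverse image of such a subgroup in $\mathrm O(\Lambda)=2^{1+8}_+.\Omega_8^+(2)$ has a faithful representation of degree 16. By the character degrees [At], this is twice the representation on $E_8$. So some element of order three has trace 10. On the other hand, the elements of $2_+^{1+8}$ form, up to sign, a basis of $\mathrm{End}(\Lambda\otimes\mathbb Q)$. For an element of odd order, the square of its trace is therefore the number of its fixed points on $2^8$. This number is a power of 2, a contradiction.

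The last assertion of the theorem follows because $Q_4$ is the quotient of $\mathrm P\Gamma_4$ by the subgroup generated by the reflections of order two. □

*Final Remark.* Corollary 5.2 presents $Q_4$ as a quotient of the Coxeter group of $X_{3333}$, just as the bimonster is a quotient of the Coxeter group of $Y_{555}$. Whether $Q_4\cong\hat A$ is now a question about this explicit presentation alone. It is the counterpart of the Ivanov–Norton theorem, and we leave it open.

## References

[Al] Allcock, D.: *A monstrous proposal,* in: Groups and symmetries, CRM Proc. Lecture Notes **47**, 17–24 (2009)

[AB1] Allcock, D., Basak, T.: *Generators for a complex hyperbolic braid group,* Geom. Topol. **22** (2018), arXiv:1702.05707

[AB2] Allcock, D., Basak, T.: *The Deligne–Mostow 9-ball, and the monster,* Geom. Topol. (2025), arXiv:2309.00148

[AF] Allcock, D., Freitag, E.: *Cubic surfaces and Borcherds products,* Comment. Math. Helv. **77**, 270–296 (2002)

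[At] Conway, J.H., Curtis, R.T., Norton, S.P., Parker, R.A., Wilson, R.A.: *Atlas of finite groups,* Oxford University Press (1985)

[Ba] Basak, T.: *A new complex reflection group in PU(9,1) and the Barnes–Wall lattice,* arXiv:1804.05778 (2018)

[Bn] Bannai, E.: *Fundamental groups of the spaces of regular orbits of the finite unitary reflection groups of dimension 2,* J. Math. Soc. Japan **28**, 447–454 (1976)

[Bo] Borcherds, R.: *Automorphic forms with singularities on Grassmannians,* Invent. Math. **132**, 491–562 (1998)

[BKPS] Borcherds, R., Katzarkov, L., Pantev, T., Shepherd-Barron, N.: *Families of K3 surfaces,* J. Algebraic Geom. **7**, 183–193 (1998)

[DM] Deligne, P., Mostow, G.D.: *Monodromy of hypergeometric functions and non-lattice integral monodromy,* Publ. Math. IHÉS **63**, 5–89 (1986)

[FM] Farb, B., Margalit, D.: *A primer on mapping class groups,* Princeton University Press (2012)

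[FS] Freitag, E., Salvati Manni, R.: *A three dimensional ball quotient,* arXiv preprint (2012)

[GM] Goresky, M., MacPherson, R.: *Stratified Morse theory,* Springer (1988)

[Gr] Griess, R.L.: *Automorphisms of extra special groups and nonvanishing degree 2 cohomology,* Pacific J. Math. **48**, 403–422 (1973)

[HR] Heckman, G., Rieken, S.: *Hyperbolic geometry and moduli of real curves of genus three,* Math. Ann. **370** (2018)

[Ko] Kondo, S.: *The moduli space of 8 points on $\mathbb P^1$ and automorphic forms,* Contemp. Math. **422**, 89–106 (2007)

[MP] *Allcock's monstrous proposal,* preprint, arXiv:2612.48418

[MY] Matsumoto, K., Yoshida, M.: *Configuration space of 8 points on the projective line and a 5-dimensional Picard modular group,* Compositio Math. **86**, 265–280 (1993)

[Sc] Scheithauer, N.: *On the classification of automorphic products and generalized Kac–Moody algebras,* Invent. Math. **164**, 641–678 (2006)

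[Sh] Shimakura, H.: *The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots,* J. Algebra **280**, 29–57 (2004)

[tD] tom Dieck, T.: *Algebraic topology,* European Mathematical Society (2008)
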